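\documentclass{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\def\C{{\mathbf{C}}}
\def\bC{{\mathbf{\overline{C}}}}
\def\Z{{\mathbf{Z}}}
\def\diam{{\mathrm{diam}\,}}
\def\dist{{\mathrm{dist}\,}}
\def\gap{\par\vspace{.1in}\noindent}
\title{Interpolation by meromorphic functions with three singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Arbitrary values on a discrete set $E$ in the plane can be interpolated by a meromorphic function $f$ with three critical values and no asymptotic values, such that
$$T(r,f)\leq C\int_1^{Cr}\sum\log\frac{4t}{|a-b|}\,\frac{dt}{t}$$
for large $r$. The sum is over the pairs of distinct points of $E$ in the disc $|z|\leq t$. For every $E$ this estimate is best possible up to the constants, even if any finite number of singular values is allowed. In particular, interpolation on a separated set with exponent of convergence $\lambda$ requires order $2\lambda$.
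\end{abstract}

The critical and asymptotic values of a meromorphic function are called its {\em singular values}. A function with three singular values $0,1,\infty$ is determined, up to an affine change of the variable, by a combinatorial object, the preimage of the real line. It has no parameters that could be adjusted, so it is not clear which conditions can be imposed on it, or how fast it must grow to meet them. For rational functions there is an arithmetic answer. By Belyi's theorem \cite{Belyi}, a finite set can be mapped into $\{0,1,\infty\}$ by a non-constant rational function with no other critical values if and only if its cross-ratios are algebraic.

From now on, meromorphic functions are transcendental and defined in the plane, unless another domain is named. Langley \cite{L1,L2} showed that a function with finitely many singular values has Nevanlinna characteristic at least a constant multiple of $\log^2r$. For three singular values, Eremenko \cite{E} found the best constant, $\sqrt3/(2\pi)$. Merenkov \cite{Mer} showed that there is no upper restriction on the growth, and a class of real functions with three singular values was recently parametrized in \cite{E2}.

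Bishop's quasiconformal folding \cite{B} produces functions with few singular values whose behavior is prescribed up to a quasiconformal change of the variable. In the same spirit, dynamics on a discrete set is realized in \cite{BLU} after a small perturbation of the set. An exact result is due to Bishop and Rempe \cite{BR}: every open Riemann surface is a branched covering of the sphere with three critical values. Their theorem does not include an estimate of growth.

In this paper we solve the interpolation problem for functions with three singular values on an arbitrary discrete set, and find the order of magnitude of the growth which it requires.

Let $E\subset\C$ be a set with at least two points and no finite limit points. Put $E_r=\{a\in E:|a|\leq r\}$, let $n(r)$ be the number of points of $E_r$, and define
$$W(r)=W_E(r)=\sum_{a,b\in E_r,\ a\neq b}\log\frac{4r}{|a-b|},\qquad U(r)=\int_1^r\frac{W(t)}{t}\,dt.$$
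The sum is over ordered pairs, and each term is at least $\log2$. We write $D(a,t)=\{z:|z-a|<t\}$ and $D(t)=D(0,t)$. The letters $C$ and $c$ denote various positive absolute constants.

\gap
{\bf Theorem 1} {\em For all values $w_a\in\bC$, $a\in E$, there is a meromorphic function $f$ with critical values $0,1,\infty$ and no asymptotic values, such that $f(a)=w_a$ for $a\in E$, and}
\begin{equation}\label{upper}
T(r,f)\leq C\,U(Cr)\quad\mbox{\em for all large }r.
\end{equation}

To state the converse, let $d_a$ be the distance from $a$ to $E\backslash\{a\}$. For $a\in E$ choose independently a value $w_a$, uniformly distributed on the sphere, and a point $a'$, uniformly distributed in $D(a,d_a/10)$.

\gap
{\bf Theorem 2} {\em For every $E$ the following holds with probability one. Let $S\subset\bC$ be any finite set with at least three points, and $f$ any meromorphic function whose singular values lie in $S$. Suppose that

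{\rm(a)} $f(a)=w_a$ for all $a\in E$, or

{\rm(b)} $f(a')\in S$ for all $a\in E$.

\noindent Then
\begin{equation}\label{lower}
T(r,f)\geq\kappa\,U(r/C)\quad\mbox{for all large }r.
\end{equation}
Here $\kappa>0$ depends only on $S$, and is an absolute constant if $S$ has three points.}

\gap
{\bf Remarks}
\vspace{.1in}

1. Part (a) shows that (\ref{upper}) cannot be improved for any $E$, apart from the constants, which we do not try to optimize. Part (b) shows that the same growth is needed, for a typical set, when $f$ is only required to vanish on it.
\vspace{.1in}

2. Suppose that $E$ has exponent of convergence $\lambda$, and that the distances between the points of $E_r$ are at least $r^{-M}$ for some $M$ and all large $r$. Then $W(r)$ lies between constant multiples of $n(r)^2$ and $n(r)^2\log r$, so $U$ has order $2\lambda$. Thus {\em every interpolation problem on $E$ has a solution of order at most $2\lambda$ with three singular values, and almost none has a solution of smaller order with finitely many singular values.} When the singular values are not restricted, the classical interpolation series give solutions of order at most $\lambda$.
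\vspace{.1in}

3. If $E$ consists of $n$ points, then $U(r)\sim\frac12n(n-1)\log^2r$. So Belyi's arithmetic condition disappears as soon as one admits transcendental functions of the slowest possible growth $O(\log^2r)$. For almost every set of $n$ points, the least coefficient of $\log^2r$ is comparable to $n^2$.
\vspace{.1in}

4. Let $p:X\to\C$ be a proper holomorphic map of degree $d$ from a Riemann surface, possibly of infinite genus. As in \cite{Belyi}, let $E$ contain the critical values of $p$, and take $w_a=\infty$. Then $f\circ p$ is a branched covering with critical values $0,1,\infty$. Its characteristic with respect to the exhaustion $\{|p|\leq r\}$ is at most $Cd\,U(Cr)$ for large $r$. This makes the theorem of Bishop and Rempe quantitative for such surfaces. In particular, {\em every smooth affine algebraic curve over $\C$ carries a branched covering of the sphere with three critical values and characteristic $O(\log^2r)$.}
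\vspace{.1in}

5. The plan of building a surface from equilateral triangles piece by piece, with small quasiconformal corrections, comes from \cite{B,BR}, and Lemma 3 below is a variant of their constructions. To control the growth, we let an entire function vanishing on $E$ determine both the sizes of the pieces and the order in which they are treated. Weighted Cauchy kernels are a standard tool of interpolation theory, see for example \cite{J}, and the device of adding zeros to reduce growth is familiar from \cite{Miles}. The proof of Theorem 2 combines the length--area argument of \cite{E} with an entropy count in the manner of \cite{KT}. Triangulated compact surfaces are counted for a related purpose in \cite{V}. For the facts about quasiconformal maps which we use, see \cite{A,LV}.
\vspace{.1in}

{\em Proof of Theorem 1}.
\vspace{.1in}

A similarity applied to $E$ affects only the constant in (\ref{upper}), by an absolute factor. So we assume that $E\subset\{|z|>1\}$.

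Let $P$ be a non-constant entire function with simple zeros, and $Z$ its zero set. For $b\in Z$ let $\delta_b>0$ satisfy
\begin{equation}\label{lin}
\left|\frac{P(z)}{P'(b)(z-b)}-1\right|\leq\frac1{10},\qquad|z-b|\leq100\,\delta_b.
\end{equation}
The discs $D(b,50\delta_b)$ are disjoint. Put
$$v=\log\max\{|P|,\delta_b|P'(b)|\}\quad\mbox{in }D(b,2\delta_b),\qquad v=\log|P|\quad\mbox{elsewhere}.$$
This function is continuous and unbounded. Let $s(z)$ be the largest radius of a closed disc centered at $z$ on which the oscillation of $v$ is at most $1$. Then
\begin{equation}\label{s}
|s(z)-s(z')|\leq|z-z'|,\qquad2.4\,\delta_b\leq s(b)\leq3.1\,\delta_b,\qquad|\nabla v|\leq C/s.
\end{equation}
The last inequality follows from (\ref{lin}) in the discs $D(b,2\delta_b)$. At any other point $z$ it holds because $v$ is harmonic in $D(z,s(z)/10)$.

We are going to cover the plane by triangles of size comparable to $s$. The first lemma bounds their number.

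\gap
{\bf Lemma 1} {\em One can choose $P$ and $\delta_b$ so that $E\subset Z$ and, for large $r$,}
$$\int_{D(r)}s^{-2}\,dx\,dy\leq C\,W(Cr).$$

{\em Proof}. We construct $P=\prod_{k\geq1}P_k$ one factor at a time. Let $m$ be the number of points of $E$ with $2^{k-1}<|a|\leq2^k$. If $m=0$, put $P_k=1$. Otherwise use the variable $y=2^{-k}z$, and let $p$ be the polynomial of degree $m$ which vanishes at these points and has $p(0)=1$. Let $q$ be the Taylor polynomial of $1/p$ of degree $m-1$. Since $|1/p|\leq2^m$ for $|y|\leq1/4$, we have $|q|<8^m$ for $|y|\leq1$. Put
$$P_k=p(y)\left(q(y)+\tau(8y)^m\right),\qquad|\tau|=1.$$
The Schwarz Lemma gives
\begin{equation}\label{Pk}
|P_k-1|\leq|50y|^m,\qquad|y|\leq1.
\end{equation}
By this and Rouch\'e's theorem, the $m$ zeros of the second factor lie in $1/50\leq|y|<1$. Call their set $Z_k$.

To choose $\tau$, we use that the mean of $\log|\alpha+\beta\tau|$ over the unit circle is at least $\log|\beta|$. For a fixed $x$ we have $\prod_{b\in Z_k}|x-b|=|8^{-m}q(x)+\tau x^m|$. So for $|x|\leq2$ the mean of $\sum_b\log(4/|x-b|)$ is at most $Cm$; for $|x|<1/100$ this bound is trivial. Next, $q^*(y)=y^mq(1/y)$ is monic, and the numbers $1/b$ are the zeros of $q^*+8^m\tau$. Hence
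$$\prod_{b\neq b'}|1/b-1/b'|=m^m\prod_x|q^*(x)+8^m\tau|,$$
where $x$ runs over the critical points of $q^*$. It follows that the mean of $\sum_{b\neq b'}\log(4/|b-b'|)$ is at most $Cm^2$. Returning to the variable $z$, we can therefore choose $\tau$ so that the new zeros are simple, differ from the earlier ones and from the points of $E$, and
\begin{equation}\label{new}
\sum_{b\in Z_k}\sum_x\log^+\frac{2^k}{|b-x|}\leq C\,n(2^{k+1})^2,
\end{equation}
where $x\neq b$ runs over $E\cup Z_1\cup\ldots\cup Z_k$.

By (\ref{Pk}) the product converges, and
\begin{equation}\label{logder}
\left|\frac{P'(z)}{P(z)}\right|\leq\frac{C}{1+|z|}+\sum_{b\in Z,\ |b|\leq200|z|}\frac1{|z-b|}.
\end{equation}
The set $Z$ has at most $2n(50t)$ points in $|z|\leq t$. Since $|a-b|\leq2\max\{|a|,|b|\}$,
\begin{equation}\label{nn}
\int_1^rn(t)^2\,\frac{dt}t\leq2W(r)+O(1).
\end{equation}
For $b\in Z_k$ we have
$$\log\frac{4r}{|b-x|}\leq\log\frac{8r}{\max\{|b|,|x|\}}+\log^+\frac{2^k}{|b-x|}.$$
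Summing this and using (\ref{new}) and (\ref{nn}), we get $W_Z(r)\leq CW(Cr)$ for large $r$.

Now define
$$\frac1{\delta_b}=C_0\Bigl(\frac1{|b|}+\sum_{x\in Z\backslash\{b\},\ |x|\leq400|b|}\frac1{|b-x|}\Bigr).$$
The estimate (\ref{logder}) also holds for $P(z)/(z-b)$, with the term of $b$ omitted. So (\ref{lin}) holds if $C_0$ is a large absolute constant. For a given $r$ put
$$\sigma(z)=\frac1{1+|z|}+\sum_{b\in Z,\ |b|\leq400r}\frac1{|z-b|+\delta_b}.$$
Then $|\nabla v|\leq C\sigma$ in $D(2r)$, and $1/\sigma$ is $1$-Lipschitz. Hence $s\geq c/\sigma$ in $D(r)$. Expanding the square, we obtain
$$\int_{D(r)}\sigma^2\,dx\,dy\leq C\log r+CW_Z(400r)+C\sum_{|b|\leq400r}\log\frac{Cr}{\delta_b}.$$
As $\log(1+\sum x_i)\leq\sum\log(1+x_i)$, the last sum is at most $W_Z(Cr)+\sum\log(Cr/|b|)$. By (\ref{nn}), all these terms are at most $CW(Cr)$ for large $r$. \hfill$\Box$
\vspace{.1in}

The triangles will be treated in the order of increasing values of
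$$u=2v-\log s.$$
By (\ref{s}), $|\nabla u|\leq C/s$, and $|u-u(z)|<3$ in $D(z,s(z)/2)$. The next lemma is the reason for this choice.

\gap
{\bf Lemma 2} {\em For every $\zeta\in\C$ there is a function $R$, holomorphic on the open set $\{u<u(\zeta)+10\}$, which vanishes at the points of $Z$ in this set and satisfies
\begin{equation}\label{R}
|R(z)|\leq C\left(\frac{s(z)}{s(z)+|z-\zeta|}\right)^2.
\end{equation}
Moreover, $|R|\geq c$ on a ring $t\leq|z-\zeta|\leq4t$, where $cs(\zeta)\leq t\leq s(\zeta)/100$, and $D(\zeta,4t)$ contains at most one point of $Z$.}
\vspace{.1in}

{\em Proof}. Write $s_0=s(\zeta)$. There is a point $\zeta'$ with
$$|\zeta'-\zeta|\leq s_0,\qquad|P(\zeta')-P(\zeta)|\geq ce^{v(\zeta)}.$$
If $\zeta$ lies in some $D(b,2\delta_b)$, this follows from (\ref{lin}) and the Schwarz Lemma. Otherwise take a point nearest to $\zeta$ at which $|v-v(\zeta)|=1/2$. Since $v$ is not locally constant there, $v=\log|P|$ at both points.

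For $z$ with $u(z)<u(\zeta)+10$ put
$$x=\frac{s_0}{s_0+|z-\zeta|},\qquad y=\frac{s(z)}{s_0}.$$
Then $x\leq1$, $xy\leq1$, and the definition of $u$ gives
\begin{equation}\label{Py}
|P(z)|e^{-v(\zeta)}\leq e^5\sqrt y.
\end{equation}
We find a holomorphic function $\phi$ on this set with $\phi(\zeta)=1$ and $|\phi|\leq C\sqrt x$. Let $\gamma=e^{-14}$.

If $s(\zeta')\geq\gamma s_0$, take
$$\phi(z)=\frac{P(z)-P(\zeta')}{P(\zeta)-P(\zeta')}\cdot\frac{\zeta-\zeta'}{z-\zeta'}.$$
Outside $D(\zeta',\gamma s_0)$, (\ref{Py}) gives $|\phi|\leq C(1+\sqrt y)x\leq C\sqrt x$. In that disc $|P|\leq e^{v(\zeta)+2}$, so $|\phi|\leq C$ by the Maximum Principle, while $x\geq1/3$.

If $s(\zeta')<\gamma s_0$, let $\xi$ be the point of the segment $[\zeta,\zeta']$ at distance $\gamma s_0$ from $\zeta'$. In $D(\xi,\gamma s_0)$ we have $v\geq v(\zeta)-1$ and $s\leq3\gamma s_0$, so that $u>u(\zeta)+10$. Thus we can take $\phi(z)=(\zeta-\xi)/(z-\xi)$.

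In both cases $R=(e^{-v(\zeta)}P\phi)^4$ satisfies $|R|\leq C(xy)^2$, which implies (\ref{R}). Since $|\phi|\leq C$ in $D(\zeta,s_0/2)$, we have $|\phi|\geq1/2$ in $D(\zeta,c_1s_0)$ with an absolute $c_1\leq1/10$. By (\ref{lin}) and (\ref{s}), this disc contains at most one point of $Z$, and
$$|P|\geq ce^v\min\{1,\dist(z,Z)/s(z)\}.$$
So one of the values $t=c_1s_0/10$ and $t=c_1s_0/100$ has the required property. \hfill$\Box$
\vspace{.1in}

Next we describe what will be put into each triangle. A {\em pattern of order $m$} on a Euclidean triangle is a finite rectilinear triangulation of it whose boundary vertices divide each side into $m$ equal parts. The triangles of a pattern are called {\em cells}. The Beltrami coefficient and the dilatation of a pattern are those of the affine maps which take its cells onto equilateral triangles. Dividing every cell into $l^2$ similar ones multiplies the order by $l$ and does not change the Beltrami coefficient. So finitely many patterns can always be given a common order.

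Let $\Delta$ be a right isosceles triangle.

\gap
{\bf Lemma 3} {\em There is an absolute constant $K_1$ such that every Beltrami coefficient on $\Delta$ of dilatation at most $2$ is a limit in measure of coefficients of patterns of dilatation at most $K_1$.}
\vspace{.1in}

{\em Proof}. Call a triangle {\em $K$-good} if it has patterns of dilatation at most $K$ in which the non-equilateral cells have arbitrarily small total area.

Consider first a triangle of diameter $1$ with angles between $50^\circ$ and $70^\circ$. Divide its sides into $m$ equal segments. To their endpoints add all points of a regular triangular lattice of side $1/m$ at distance at least $2/m$ from the boundary, on either side of it. The resulting set is $c/m$-separated and $C/m$-dense in the plane. So the angles of its Delaunay triangulation are at least $c$, and at distance more than $C/m$ from the boundary its triangles are those of the lattice. The boundary points are vertices of a lattice tiling by acute triangles. Hence each boundary segment is a diameter of a closed disc containing no other point of our set, and is therefore a Delaunay edge. Thus the triangle is $K_2$-good with an absolute $K_2$, and any large order can be used.

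Fix $k\in(1,2)$ such that affine maps of dilatation at most $k$ take equilateral triangles to triangles of the kind just considered. The image of a $K$-good triangle under such a map is $\max\{2K,K_2\}$-good. Indeed, we can fill the images of the equilateral cells with the patterns just constructed, of a large order $m$, and divide each of the other cells into $m^2$ similar ones. A bounded number of these steps shows that all images of $\Delta$ under affine maps of dilatation at most $2$ are $K_3$-good, with an absolute $K_3$. This proves the Lemma for constant coefficients, with $K_1=2K_3$.

In the general case, divide $\Delta$ into many congruent triangles similar to it, replace the coefficient on each by its mean value, and use patterns of a common order. \hfill$\Box$
\vspace{.1in}

Let $J$ be the quotient map of the plane by the group of all orientation-preserving symmetries of the tiling by equilateral triangles. It is an elliptic function with three critical values, which we place at $0,1,\infty$, and each tile covers the sphere three times. The {\em map of a pattern} is defined on each cell as an orientation-preserving affine map onto a tile, followed by $J$. By the symmetries of $J$, it does not depend on the choice of these affine maps and is continuous across the edges. Its Beltrami coefficient is that of the pattern.

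For $w\in\bC$, a {\em $w$-map} of $\Delta$ is a map $h\circ\alpha$ which takes the value $w$ at the centroid. Here $h$ is the map of a pattern, and $\alpha$ is a diffeomorphism of $\Delta$ which is the identity near the boundary.

Let $g$ be a quasiconformal homeomorphism of $\C$, and $\mu$ a Beltrami coefficient on $\Delta$. We denote by $F_{g,\mu}$ the quasiconformal homeomorphism $F(z)=z+O(1/z)$ which is conformal outside $g(\Delta)$, and such that $F\circ g$ has coefficient $\mu$ on $\Delta$.

\gap
{\bf Lemma 4} {\em For every $\eta>0$ there are integers $m$ and $M$ with the following property. For each $w\in\bC$ there is a finite list of $w$-maps of order $m$, with at most $M$ cells and dilatation at most $2K_1$, such that whenever $g$ is $2K_1$-quasiconformal in $\C$ and $2$-quasiconformal in $\Delta$, the coefficient $\mu$ of some map in the list satisfies}
$$|F_{g,\mu}(z)-z|\leq\eta\,\diam g(\Delta),\qquad z\in\C.$$

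{\em Proof}. We may assume that $g$ fixes two vertices of $\Delta$. Such maps form a compact family. The map $F_{g,\mu}$ depends continuously on $(g,\mu)$, for locally uniform convergence of $g$ and convergence in measure of $\mu$ with bounded dilatation. Indeed, the maps $F_{g,\mu}$ then form a normal family, and every limit has the defining properties.

If $\mu$ is the coefficient of $g$, then $F_{g,\mu}$ is the identity. So Lemma 3 gives, for each $g$, a pattern which satisfies our inequality with $\eta/2$ in a neighborhood of $g$. By compactness, finitely many patterns suffice. Subdivide them to a large common order $m$. Their maps take every value in every cell, so a $w$-point lies within $O(1/m)$ of the centroid. We move the centroid to it by a diffeomorphism $\alpha$ which is $O(1/m)$-close to the identity in $C^1$. As $m\to\infty$, the resulting change of $\mu$ tends to zero in measure, uniformly in $w$. Continuity and compactness complete the proof. \hfill$\Box$
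\vspace{.1in}

Now we construct $f$. We fix a small absolute constant $\epsilon$, and then an absolute constant $\eta$ which is small in terms of $\epsilon$. The constants below do not depend on $\eta$.

Take the maximal dyadic squares whose diameters are at most $\epsilon$ times the minimum of $s$ on them. By (\ref{s}), their sides are comparable to $\epsilon s$, and the sides of neighbors differ by a factor of at most $2$. Join the center of each square to its corners and to the corners of its neighbors on its boundary. We obtain a locally finite triangulation of the plane by right isosceles triangles.

For $a\in E$ select a triangle containing $a$, denote its centroid by $a^*$, and give it the list of $w_a$-maps from Lemma 4. Different points get different triangles. The remaining triangles get the list of $0$-maps. Let $G_0$ be a $3/2$-quasiconformal diffeomorphism which is the identity outside the discs $D(a,\delta_a)$, with
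$$G_0(a^*)=a,\qquad|G_0(z)-z|\leq3\epsilon s(z).$$

Take any finite collection of the triangles, and number them $\Delta_1,\Delta_2,\ldots$ so that their centroids satisfy $u(\zeta_1)\leq u(\zeta_2)\leq\ldots$. Put
$$\theta_j(z)=\frac{s(\zeta_j)^2s(z)}{(s(z)+|z-\zeta_j|)^3}.$$
We have $\theta_j\leq1$, and $\theta_j$ changes by a bounded factor in each disc $D(z,s(z)/2)$. The area of $\Delta_j$ is comparable to $\epsilon^2s(\zeta_j)^2$, so comparison with an integral gives
\begin{equation}\label{sum}
\sum_j\theta_j(z)\leq C\epsilon^{-2}.
\end{equation}
We construct inductively quasiconformal homeomorphisms $G_j$ of $\C$ such that
\vspace{.1in}

(i) $G_j(a^*)=a$ for all $a\in E$;

(ii) on each of $\Delta_1,\ldots,\Delta_j$, the Beltrami coefficient of $G_j$ is that of a map from the list of this triangle;

(iii) on all other triangles $G_j$ is $2$-quasiconformal;

(iv) $|G_j(z)-z|\leq4\epsilon s(z)$ for all $z$.
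\vspace{.1in}

Suppose that $g=G_{j-1}$ is constructed. Let $\zeta=\zeta_j$, and take $R$ and $t$ from Lemma 2. If $\epsilon$ is small, then $g(\Delta_j)\subset D(\zeta,t)$. Let $F$ be the map $F_{g,\mu}$ supplied by Lemma 4 for $\Delta_j$. If $D(\zeta,t)$ contains a point of $Z$, we add a constant to $F$ so that this point is fixed. In any case $|F(z)-z|\leq C\eta t$, and $F$ is holomorphic for $|z-\zeta|>t$.

Multiplying $F(z)-z$ by a smooth cut-off function, we obtain a homeomorphism $F_1$ which equals $F$ in $D(\zeta,2t)$, is the identity outside $D(\zeta,3t)$, and has dilatation at most $1+C\eta$ in the ring between. It fixes all points of $Z$.

It remains to remove the dilatation in this ring without moving $Z$. Let $\nu$ be the Beltrami coefficient of $F_1^{-1}$ on the image of the ring, and zero elsewhere. Then $|\nu|\leq C\eta$, and $\nu$ is supported in $t\leq|z-\zeta|\leq4t$. We solve
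$$\bar\partial h=\nu(1+\partial h)\quad\mbox{in the form}\quad h=R\,{\cal C}\omega,$$
where ${\cal C}$ is the Cauchy transform and $\omega$ is supported in the same ring. The equation becomes
$$\omega=\nu\left(\frac1R+\frac{R'}R\,{\cal C}\omega+\partial{\cal C}\omega\right).$$
On the ring, $|R|\geq c$ and $|R'|\leq C/t$. The operator $\partial{\cal C}$ is bounded in $L^4$. So the right side is a contraction in $L^4$ for small $\eta$, and the solution satisfies $\|\omega\|_4\leq C\eta t^{1/2}$. H\"older's inequality gives $|{\cal C}\omega(z)|\leq C\eta t^2/(t+|z-\zeta|)$. Together with (\ref{R}), this yields
\begin{equation}\label{h}
|h|\leq C\eta\,s\,\theta_j\quad\mbox{on}\quad\{u<u(\zeta)+10\}.
\end{equation}

Let $\chi$ equal $1$ where $u\leq u(\zeta)+3$, equal $0$ where $u\geq u(\zeta)+4$, and be linear in $u$ in between. Put $F_2(z)=z+\chi(z)h(z)$. If $u(\zeta)+3\leq u(z)\leq u(\zeta)+4$, then $|z-\zeta|\geq s(\zeta)/2$, so $h$ is holomorphic in $D(z,s(z)/6)$. By (\ref{h}), Cauchy's estimate and $|\nabla u|\leq C/s$, we have $|\nabla(\chi h)|\leq C\eta\theta_j$ at such points. So $F_2$ is quasiregular in the plane. As $|F_2(z)-z|\leq|z|/2$ for large $z$, it has degree one and is a homeomorphism. It fixes $Z$, because $R$ vanishes there.

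Define $G_j=F_2\circ F_1\circ G_{j-1}$. Then (i) holds. The map $F_2\circ F_1$ has the coefficient of $F$ on $g(\Delta_j)$, and is conformal on the rest of $\{u<u(\zeta)+3\}$. By (iv) and the order of our triangles, this set contains $g(\Delta_i)$ for all $i\leq j$. This gives (ii).

Furthermore, $F_2\circ F_1$ moves each point by at most $C\eta s\theta_j$, and outside $g(\Delta_j)$ its dilatation is at most $1+C\eta\theta_j$. The same holds at each of the earlier steps, and the points $G_0(z),\ldots,G_{j-1}(z)$ all lie in $D(z,s(z)/2)$. By (\ref{sum}), we get $|G_j(z)-G_0(z)|\leq C\eta\epsilon^{-2}s(z)$, and the dilatation of $G_j$ on the untreated triangles is at most $\frac32\exp(C\eta\epsilon^{-2})$. For small $\eta$ this gives (iii) and (iv), and completes the induction.

Now let the finite collection exhaust the triangulation. Each list is finite, so along a subsequence the map chosen for any given triangle is eventually the same, and the last maps $G_j$ converge to a quasiconformal homeomorphism $G$. It satisfies (i) and (iv), and (ii) holds on every triangle. The chosen maps have the same order, so they fit together into a quasiregular map $f_0:\C\to\bC$ with the same Beltrami coefficient as $G$. Thus
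$$f=f_0\circ G^{-1}$$
is meromorphic, and $f(a)=f_0(a^*)=w_a$. It is transcendental because there are infinitely many cells, and its critical values are $0,1,\infty$. Each component of the $f_0$-preimage of a small disc is contained in a union of cells with a common vertex, so there are no asymptotic values.

Let $A(r)$ be the spherical area of the $f$-image of $D(r)$, counted with multiplicity and divided by the area of the sphere. Each triangle contributes at most $3M$ to it. For large $r$, the triangles whose $G$-images meet $D(r)$ lie in $D(2r)$. By Lemma 1,
$$A(r)\leq CM\epsilon^{-2}\int_{D(2r)}s^{-2}\,dx\,dy\leq CW(Cr).$$
Since $T(r,f)=\int_1^rA(t)\,dt/t+O(1)$, this proves (\ref{upper}). \hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem 2}.
\vspace{.1in}

The set $V=f^{-1}(S)$ is infinite, and $f:\C\backslash V\to\bC\backslash S$ is a covering, hence a local isometry of the hyperbolic metrics. Let $H(t)$ be the hyperbolic area of $D(t)\backslash V$. Integrating the First Fundamental Theorem against the hyperbolic area of $\bC\backslash S$, we obtain
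\begin{equation}\label{fmt}
\int_1^rH(t)\,\frac{dt}t\leq2\pi(\#S-2)\,T(r,f)+O(1).
\end{equation}

Fix integers $Q$ and $B$. We consider only pairs $(f,S)$ with the following properties. First, $\#S\leq Q$, and the closed geodesics of $\bC\backslash S$ have length at least $1/Q$. Up to fractional-linear maps these sets $S$ form a compact family, and a single $Q$ serves for all sets of three points. Second, the spherical distances between the points of $S$ are at least $1/B$, and $V\cap D(B)$ contains points $v_1,v_2$ with $|v_1-v_2|\geq1/B$. From now on, $K$ denotes various constants depending only on $Q$, and $C_B$ various constants depending on $Q$ and $B$.

Let $r$ be a large power of $2$, and write
$$n=n(r),\qquad W=W(r),\qquad N=\kappa_0W,\qquad\rho=1000\,r,$$
where $\kappa_0\in(0,1)$ will depend only on $Q$. Note that $W\geq\log r$ and $n=O(\sqrt W)$. Call a pair {\em small} if $H(4\rho)\leq N$. We prove the following.

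\gap
{\em For large $r$, the probability that some small pair satisfies {\rm(a)} or {\rm(b)} is at most $e^{-N}$.}

\gap
Since $e^{-N}\leq r^{-\kappa_0}$, the Borel--Cantelli lemma then shows that, almost surely, all our pairs which satisfy (a) or (b) have $H(t)\geq\kappa_0W(t/8000)$ for large $t$. Together with (\ref{fmt}) this gives (\ref{lower}), and it remains to let $Q$ and $B$ run over the integers.

We begin by showing that there are few small pairs, up to a univalent change of the variable.

\gap
{\bf Lemma 5} {\em For each $S$ there is a list of at most $e^{KN}$ functions $\Pi$, each meromorphic in a disc and with at most $KN$ points in $\Pi^{-1}(S)$, such that every small pair $(f,S)$ has a representation $f=\Pi\circ\psi$ in $D(\rho)$, where $\psi$ is univalent, $\psi(v_1)=0$ and $\psi(v_2)=1$.}
\vspace{.1in}

{\em Proof}. Choose a connected graph $L\subset\bC\backslash S$ with smooth edges, each face of which contains exactly one point of $S$. By compactness, we can arrange that it has at most $K$ edges and length at most $K$, and that each edge lies in a hyperbolic disc whose radius is at least $1/K$ but is very small compared with both $1$ and the injectivity radius along $L$.

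The branches of $f^{-1}$ omit $v_1$. So by Koebe's theorems, those lifts of our discs which meet $D(2\rho)$ lie in $D(3\rho)$, and the lifted edges in them have Euclidean length at most $K\rho$. Different lifts of one disc are disjoint and have hyperbolic area at least $1/K$. Hence at most $KN$ edges of $f^{-1}(L)$ meet $D(2\rho)$.

By averaging, there is $t\in(\rho,2\rho)$ such that the circle $|z|=t$ avoids $V$, has hyperbolic length at most $C\sqrt N$, and meets $f^{-1}(L)$ in at most $KN$ points. Let $L'$ be the union of this circle and $f^{-1}(L)\cap D(t)$. Since $f^{-1}(L)$ is connected and unbounded, $L'$ is a connected plane graph. It has at most $KN$ edges, of total hyperbolic length at most $KN$. Each of its bounded faces contains at most one point of $V$. So $D(t)$ contains at most $KN$ points of $V$, and the loops of $L'$ generate the fundamental group of $\overline{D(t)}\backslash V$. Let $\Gamma$ be the image of this group in $\pi_1(\bC\backslash S)$.

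We count the conjugacy classes of such subgroups $\Gamma$. There are at most $C^m$ connected plane graphs with $m$ edges \cite{Tu}. Join the images of the vertices of $L'$ to a base point along $L$. Then the $i$-th edge defines an element of $\pi_1(\bC\backslash S)$ of length at most $l_i$, where the $l_i$ are positive integers with sum at most $KN$. These elements and the graph determine $\Gamma$. There are at most $2^{KN}$ sequences $(l_i)$, and at most $Ke^l$ elements of length at most $l$. So there are at most $e^{KN}$ classes.

The covering surface of $\bC\backslash S$ which corresponds to $\Gamma$ is also the covering surface of $\C\backslash V$ which corresponds to the subsurface $D(t)\backslash V$. It consists of a conformal copy of this subsurface and a ring attached along the circle. The ring has finite modulus, since the circle has at least two points of $V$ on each side. Filling in the punctures, we obtain a conformal disc, and the covering map extends to a meromorphic function $\Pi$ on it. The copy of the subsurface gives $\psi$. The normalization of $\psi$ is achieved by an affine map, and multiplies the length of the list by at most $(KN)^2$. \hfill$\Box$
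\vspace{.1in}

Next we estimate the scale on which a small function varies near the points of $E_r$. For $a\in E_r$, let $e_a$ be the distance from $a$ to the second nearest point of $V$. For large $r$ we have $e_a\leq2r$. In $D(a,e_a)$ the function $f$ omits two points of $S$, and takes a third at no more than one point. Such functions form a normal family, by Montel's theorem and the Maximum Principle. So the spherical derivative satisfies
\begin{equation}\label{sph}
f^\#\leq C_B/e_a\quad\mbox{in}\quad D(a,e_a/2).
\end{equation}

A circle $|z-a|=t>e_a$ has at least two points of $V$ on each side, so its hyperbolic length is at least $1/Q$. By the Schwarz inequality, a ring $t_1<|z-a|<t_2$ with $t_1\geq e_a$ has hyperbolic area at least $K^{-1}\log(t_2/t_1)$. In particular,
\begin{equation}\label{one}
\log(4r/e_a)\leq KN.
\end{equation}
Applied to one fixed point $a\in E$, this also gives $\log r\leq KN$ for large $r$.

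Let $t_a$ be the distance from $a$ to the tenth nearest other point of $E_r$, or $t_a=4r$ if there is no such point. Then $\sum\log(4r/t_a)\leq W/10$. No point belongs to more than ten of the discs $D(a,t_a/2)$, as one sees by considering the largest disc containing it. Adding the areas of the rings $e_a<|z-a|<t_a/2$, we obtain
\begin{equation}\label{all}
\sum_{a\in E_r}\log(4r/e_a)\leq W/10+KN+n.
\end{equation}

In case (b) we have $e_a\leq2d_a$. In case (a) we discard the event, of probability at most $Cn^2e^{-2N}$, that two of the values $w_a$, $a\in E_r$, are within $e^{-N}$ of each other, and we use (\ref{sph}). In both cases, (\ref{one}) shows that the existence of a small pair implies
\begin{equation}\label{sep}
\log(4r/|a-b|)\leq KN\quad\mbox{for distinct}\quad a,b\in E_r.
\end{equation}
So we may assume (\ref{sep}).

Fix $a\in E_r$, and let $m(t)$ be the number of other points of $E_r$ within distance $t$ of $a$. There are at least $m(t)^2$ ordered pairs at distance at most $2t$, so $\int_0^{4r}m(t)^2\,dt/t\leq2W$. By (\ref{sep}) and the Schwarz inequality,
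\begin{equation}\label{row}
\sum_{b\in E_r\backslash\{a\}}\log\frac{4r}{|a-b|}=\int_0^{4r}m(t)\,\frac{dt}t\leq K\sqrt{NW}.
\end{equation}

Now we reduce the problem to finitely many sets $S$. Put
$$\delta=\exp\left(-K_0\sqrt{NW}\right),$$
where $K_0$ depends only on $Q$ and is large compared with the constants $K$ above. Note that $N\leq\sqrt{NW}$ and $n=o(\sqrt{NW})$. Our sets $S$ have a $\delta^3$-net with at most $K\delta^{-6Q}$ elements.

Given a small pair, move $S$ to an element $S_0$ of the net by a diffeomorphism $\beta$ which is $C_B\delta^3$-close to the identity in $C^1$. For large $r$, it changes hyperbolic lengths by a factor of at most $2$. Let $\Phi$ be the quasiconformal homeomorphism fixing $0$ and $r$ for which $\tilde f=\beta\circ f\circ\Phi^{-1}$ is meromorphic. Then
$$|\Phi(z)-z|\leq C_B\delta^3r\leq\delta^2,\qquad z\in D(4\rho).$$
So the pair $(\tilde f,S_0)$ has $H(3\rho)\leq4N$, and satisfies our standing assumptions with $Q$ and $B$ doubled. This is all that was needed for Lemma 5 and (\ref{sph})--(\ref{all}). From now on, $\Pi$, $\psi$ and $e_a$ refer to $\tilde f$. In case (a), (\ref{sph}) and (\ref{one}) show that $\tilde f(a)$ is within $\delta$ of $w_a$. In case (b), $\tilde f(\Phi(a'))\in S_0$, and still $e_a\leq2d_a$.

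The last lemma explains why the discriminant of $E_r$ appears in the answer.

\gap
{\bf Lemma 6} {\em Let $x_1,\ldots,x_n$ be distinct points of $D(x,R/2)$. Let $Y\subset\C^n$ be the set of vectors $(\phi(x_1),\ldots,\phi(x_n))$, where $\phi$ is holomorphic in $D(x,R)$ and $|\phi|\leq1$. Then $Y$ is convex, has volume at most
$$(4\pi)^n\prod_{j\neq k}\frac{2|x_j-x_k|}R,$$
and contains the polydisc about $0$ of radius $n^{-1}\min_k\prod_{j:\,j\neq k}(|x_j-x_k|/2R)$.}
\vspace{.1in}

{\em Proof}. By Cauchy's formula, the divided difference $\phi[x_1,\ldots,x_k]$ has modulus at most $2(2/R)^{k-1}$. Newton's formula expresses the values through these differences by a triangular matrix with diagonal entries $\prod_{j<k}(x_k-x_j)$. This gives the bound for the volume. The last statement follows from Lagrange's interpolation formula. \hfill$\Box$
\vspace{.1in}

We apply this to nodes $x_a$, $a\in E_r$, which satisfy
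\begin{equation}\label{nodes}
\frac{c|a-b|}r\leq\frac{|x_a-x_b|}R\leq\frac{|a-b|}{8r}.
\end{equation}
Then $Y$ has volume at most $(4\pi)^ne^{-W}$. By (\ref{row}), it contains the polydisc of radius $\delta$. Comparing volumes, we see that it is covered by $C^ne^{-W}\delta^{-2n}$ polydiscs of that radius. Fix $S_0$ and $\Pi$.
\vspace{.1in}

{\em Case} (a). Take $x_a=a$, $x=0$ and $R=\rho/2$. By the normalization of $\psi$ and Koebe's theorems, $|\psi|\leq C_B\rho$ and $|\psi'|\geq1/C_B$ in $D(\rho/2)$. So the vector $(\psi(a))$ lies in one of $C^ne^{-W}\delta^{-2n}$ fixed polydiscs of radius $C_B\rho\delta$.

Suppose that one of these polydiscs contains such a vector. By (\ref{sph}), $\Pi^\#\leq C_B/e_a$ within distance $e_a/C_B$ of $\psi(a)$. By (\ref{one}), this distance exceeds the diameter of each factor of the polydisc. So $\Pi$, acting on each coordinate, maps the whole polydisc into a product of spherical discs of radii $C_B\delta r/e_a$. Enlarging these radii by $\delta$ only changes $C_B$. By (\ref{all}), the probability that $(w_a)_{a\in E_r}$ belongs to one of the enlarged products is at most
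\begin{equation}\label{prob}
C_B^n\exp\left(-W+W/5+KN\right).
\end{equation}

{\em Case} (b). The points $x_a=\psi(\Phi(a'))$ belong to $\Pi^{-1}(S_0)$. So there are at most $(KN)^n=e^{o(W)}$ possibilities for them; fix one. By Koebe's theorems, all ratios $|x_a-x_b|/|a-b|$ lie between $|\psi'(0)|/2$ and $2|\psi'(0)|$. Choose two points $a_0,a_1\in E_r$, and put
$$x=x_{a_0},\qquad R=\frac\rho{20}\cdot\frac{|x_{a_0}-x_{a_1}|}{|a_0-a_1|}.$$
Then (\ref{nodes}) holds, and $\psi^{-1}$ is holomorphic and bounded by $\rho$ in $D(x,R)$. Hence $(\Phi(a'))\in\rho Y$, and so $(a')\in2\rho Y$. The probability of this is at most $C^ne^{-W}\prod(r/d_a)^2$. Since $e_a\leq2d_a$, this is again bounded by (\ref{prob}).
\vspace{.1in}

Adding over the net, the lists of Lemma 5 and the choices of nodes, and including the discarded event, we find that the probability in question is at most
$$\exp\left(-\frac45W+K\sqrt{\kappa_0}\,W+o(W)\right)+Cn^2e^{-2N}.$$
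If $\kappa_0$ is small in terms of $Q$, this is less than $e^{-N}$ for large $r$. \hfill$\Box$

\gap
{\bf Example}
\vspace{.1in}

Let $E=\Z+i\Z$. Comparison with an integral shows that $W(r)$ and $U(r)$ are comparable to $r^4$. By Theorem 1, arbitrary values on $E$ are taken by a function with three singular values and $T(r,f)=O(r^4)$. By Theorem 2, for almost all values no function with finitely many singular values and $T(r,f)=o(r^4)$ takes them.

The exceptional set in Theorem 2 cannot be dropped. The Weierstrass function $\wp$ of this lattice has critical values $0,\pm e_1,\infty$. So $e_1^2/\wp^2$ has critical values $0,1,\infty$, vanishes on $E$, and has characteristic $O(r^2)$. But if each lattice point is moved at random by less than $1/10$, then almost surely every function with finitely many singular values which vanishes on the new set has order at least $4$. Order $4$ is attained with three singular values.

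\end{document}
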